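\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}

\begin{document}

\title{A short proof of the Barbosa--do Carmo theorem on algebraic surfaces with constant mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barbosa and do Carmo proved that spheres and circular cylinders are the only
connected regular algebraic surfaces of $\R^3$ with non-zero constant mean
curvature. We give an elementary proof of the non-compact case that does not
use the structure theory of ends. It comes down to comparing three
coefficients of one Puiseux series.
\end{abstract}

\section{Introduction}

Let $p:\R^3\to\R$ be a polynomial whose gradient is different from zero at
each zero of $p$. By a \emph{regular algebraic surface} we mean a connected
component $M$ of the set
$$
\{x=(x_1,x_2,x_3)\in\R^3;\ p(x)=0\}.
$$
Such an $M$ is an embedded real analytic surface and a closed subset of
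$\R^3$. We work with components because the whole zero set may be, for
instance, a pair of disjoint spheres of equal radii.

For each $H\neq0$, two quadrics have constant mean curvature $H$:
\begin{enumerate}
\item[(1)] the sphere of radius $1/|H|$;
\item[(2)] the right circular cylinder of radius $1/(2|H|)$.
\end{enumerate}
Perdomo \cite{Pe} showed that degree three yields nothing new, and Barbosa and
do Carmo \cite{BC} settled all degrees. For non-compact $M$, they bound the
total curvature, deduce from Huber's theorem \cite{Hu} that the topology is
finite, and then apply the theory of Meeks \cite{Me} and of Korevaar, Kusner
and Solomon \cite{KKS}, by which every end converges exponentially to a
Delaunay surface. Barbosa, Birbrair, do Carmo and Fernandes \cite{BBCF}
replaced the first two steps by a triangulation and extended the result to
globally subanalytic surfaces; see Sampaio \cite{Sa} for surfaces with
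singularities. In both \cite{BC} and \cite{BBCF}, the hard part of the proof
is supplied by \cite{KKS}.

\vspace{3mm}

\noindent The purpose of this note is to prove the theorem of \cite{BC}
without that theory.

\vspace{3mm}

\noindent{\bf Theorem:} {\em A regular algebraic surface $M\subset\R^3$ whose
mean curvature is a constant $H\neq0$ is a sphere or a right circular
cylinder.}

\vspace{3mm}

In the non-compact case we use only calculus and basic facts on semi-algebraic
sets; we need no curvature estimates, no elliptic theory and no information on
the topology of $M$. We describe a strip of $M$ running to infinity by one
algebraic function $v(s,t)$ and expand $v$ in powers of $t$. Unless the strip
lies on a cylinder, one of the coefficients is forced to contain an
arctangent, and so is not algebraic.

The tools are classical. Proposition 1 rests on an estimate of Bernstein and
Heinz \cite{He}, and Proposition 2 is Puiseux's theorem with a parameter
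(cf.\ \cite{Pa}); we prove both. Equation (\ref{pde}) comes from Bonnet's
parallel surface of constant Gaussian curvature and the partial Legendre
transform, familiar from Monge--Amp\`ere equations \cite{Sc}. Puiseux series
are used to exclude algebraic solutions in a different problem on mean
curvature by Alencar and Rosenberg \cite{AR}.

\section{Preliminaries}

As in \cite{BC}, the compact case is covered by Alexandrov's theorem
\cite{Al}: {\it among compact connected surfaces embedded in $\R^3$, only the
round spheres have constant mean curvature.}

Let $N=\pm\nabla p/|\nabla p|$ be the unit normal of $M$. By a homothety and a
choice of sign, we assume throughout that
$$
\operatorname{trace}\,(dN)=1 .
$$
Then $N$ has to turn by a definite amount within a bounded distance of any
point.

\vspace{3mm}

\noindent{\bf Proposition 1:} {\em Each $q\in M$ is the initial point of a
path in $M$, staying within distance $3$ of $q$, along which the angle between
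$N$ and $N(q)$ is at most $\pi/6$, with equality at the final point.}

\vspace{3mm}

\noindent{\bf Proof.} Near $q$, write $M$ as the graph of a function $f$ over
the tangent plane at $q$. Let $D_R$, $R\le\infty$, be the largest open disc
about $q$ in this plane to which $f$ extends analytically, with graph in $M$
and $|\nabla f|<1$. Integrating
$$
\operatorname{div}\frac{\nabla f}{\sqrt{1+|\nabla f|^2}}=\pm1
$$
over $D_r$, $r<R$, gives $\pi r^2\le2\pi r$. Hence $R\le2$, and the graph lies
within distance $2\sqrt2<3$ of $q$.

If we had $\sup|\nabla f|<1$, then $f$ would extend continuously to the closed
disc. The new points of the graph would belong to the closed set $M$, with
tangent planes of slope less than $1$, and the implicit function theorem would
extend $f$ to a larger disc. So $\sup|\nabla f|=1$, and the angle
$\arctan|\nabla f|$ between $N$ and $N(q)$ exceeds $\pi/6$ somewhere. Follow
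the graph from $q$ towards such a point, and stop when the angle first equals
$\pi/6$. This proves the proposition.

\vspace{3mm}

A subset of $\R^n$ is \emph{semi-algebraic} if it is a finite union of sets
defined by finitely many polynomial equations and inequalities, and a map is
semi-algebraic if its graph is. Connected components, images, compositions,
derivatives, and limits with respect to one of the variables all preserve this
property. In particular $M$ and $N$ are semi-algebraic. We call a set
$I\times(T,\infty)\subset\R^2$, with $I$ a non-empty open interval and $T>0$,
a \emph{half-strip}. We shall use the following textbook facts.

\vspace{3mm}

\noindent{\bf Theorem A:} (\cite[Chapter 2]{BCR} and
\cite[Chapters 3 and 6]{Dr}.) {\em Let $S\subset\R^n$ and $f:S\to\R^k$ be
semi-algebraic.
\begin{enumerate}
\item[(a)] There is a semi-algebraic map $g:f(S)\to S$ with
$f\circ g=\mathrm{id}$.
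\item[(b)] If $k=1$, there is a polynomial $P\neq0$ with $P(x,f(x))=0$ on $S$.
\item[(c)] Let $n=2$, and suppose that, for each $s$ in some open interval,
$S$ contains points $(s,t)$ with $t$ arbitrarily large. Then $S$ contains a
half-strip on which $f$ is continuous.
\end{enumerate}}

\noindent{\bf Remark:} Item (c) is read off from a cell decomposition of the
plane adapted to $S$ and $f$: over a suitable subinterval, the top cell lies
in $S$.

\vspace{3mm}

\noindent{\bf Proposition 2:} {\em Let $f$ be a continuous semi-algebraic
function on a half-strip. On a smaller half-strip, $f$ is analytic and is the
sum of a convergent series
$$
f(s,t)=\sum_\beta a_\beta(s)\,t^\beta ,
$$
which can be differentiated term by term. Here the exponents $\beta$ are
rational, have a common denominator and are bounded above, and the $a_\beta$
are real analytic and semi-algebraic.}

\vspace{3mm}

\noindent{\bf Proof.} By (b), $f$ is a root of a polynomial $P(s,t,w)$ in $w$,
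which we take without repeated factors. Its leading coefficient $c(s,t)$ and
its discriminant $\delta(s,t)$ are non-zero polynomials. Choose $s_0\in I$ at
which the leading coefficients of $c$ and $\delta$, as polynomials in $t$, do
not vanish. If $D$ is a small complex disc about $s_0$ and $T$ is large, then
$|c|$ and $|\delta|$ have a positive lower bound on
$W=D\times\{t\in\mathbb C;\ |t|>T\}$. Thus the roots of $P$ form a finite
unramified covering of $W$ and are bounded by a power of $|t|$.

Being continuous, $f$ follows one sheet of this covering over the real
half-strip in $W$. Since $\pi_1(W)=\mathbb Z$, for some integer $m\ge1$ it
extends to a single-valued holomorphic function of $s\in D$ and
$\tau=t^{-1/m}$, $0<|\tau|<T^{-1/m}$, with at most a pole along $\tau=0$. Its
Laurent series in $\tau$ is the required expansion. Finally, for real $s$,
$$
a_\beta(s)=\lim_{t\to+\infty}t^{-\beta}
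\Big(f(s,t)-\sum_{\gamma>\beta}a_\gamma(s)\,t^\gamma\Big),
$$
so each $a_\beta$ is real and semi-algebraic, by descending induction on
$\beta$. This proves the proposition.

\section{Proof of the Theorem}

By Alexandrov's theorem we may suppose that $M$ is not compact, and therefore
unbounded. The subscripts $1,2,3$ denote components of vectors, and the
subscripts $s,t$ denote derivatives.

\vspace{3mm}

We first claim that, in suitable orthonormal coordinates of $\R^3$, there is
an analytic semi-algebraic map $X(s,t)$ from a half-strip to $M$ along which
\begin{equation}\label{coord}
N_1>\frac12,\qquad \frac{N_2}{N_1}=s,\qquad X_3-N_3=t .
\end{equation}

Take $q_j\in M$ with $|q_j|\to\infty$. Let $\gamma_j$ be the path from $q_j$
given by Proposition 1, and $q_j'$ its final point. Passing to a subsequence,
$$
q_j/|q_j|\to e,\qquad N(q_j)\to\nu,\qquad N(q_j')\to\nu',
$$
and the angle between $\nu$ and $\nu'$ is $\pi/6$. Choose a unit vector $U_3$,
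nearly perpendicular to $\nu$, which satisfies $\langle e,U_3\rangle>0$ and is
not in the plane spanned by $\nu$ and $\nu'$. Complete it to an orthonormal
basis $U_1,U_2,U_3$ in which $U_1$ makes an angle less than $\pi/6$ with
$\nu$. In the corresponding coordinates, $N_1>1/2$ on $\gamma_j$ for large
$j$, the minimum of $x_3$ on $\gamma_j$ tends to $+\infty$, and
$\nu_2/\nu_1\neq\nu_2'/\nu_1'$.

Now consider the semi-algebraic map
$$
F=(N_2/N_1,\ x_3-N_3):\{x\in M;\ N_1>1/2\}\to\R^2 .
$$
By the intermediate value theorem, any $s$ strictly between $\nu_2/\nu_1$ and
$\nu_2'/\nu_1'$ is a value of $N_2/N_1$ on $\gamma_j$ for all large $j$. So
the image of $F$ contains points $(s,t)$ with $t$ arbitrarily large. By (a),
$F$ has a semi-algebraic right inverse $X$. By (c) and Proposition 2, applied
to each component in turn, $X$ is analytic on some half-strip. This proves the
claim. Since $F\circ X=\mathrm{id}$, the map $X$ parametrizes an open subset
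of $M$.

\vspace{3mm}

Next we write down the mean curvature equation in these parameters. Regard $N$
as a function of $(s,t)$ and set
$$
Y=X-N,\qquad v=Y_1+sY_2 .
$$
The map $Y$ is Bonnet's parallel surface; we do not need it to be an
immersion. From $\langle N,dY\rangle=0$ and (\ref{coord}) we get
$dv=Y_2\,ds-(N_3/N_1)\,dt$. Hence $|v_t|<2$ and
\begin{equation}\label{YN}
Y=(v-sv_s,\ v_s,\ t),\qquad N=\frac{(1,\ s,\ -v_t)}{\sqrt{1+s^2+v_t^2}} .
\end{equation}
The endomorphism $A=dN$ of the tangent plane of $M$ has trace $1$, so
$\det(\mathrm{Id}-A)=\det A$. Therefore
$$
Y_s\times Y_t=\det(\mathrm{Id}-A)\,X_s\times X_t
=\det A\ X_s\times X_t=N_s\times N_t .
$$
We compare first components, using (\ref{YN}). On the left we find
$\partial(Y_2,Y_3)/\partial(s,t)=v_{ss}$. On the right, the pair $(N_2,N_3)$
is the composition of $(s,t)\mapsto(s,-v_t)$, whose Jacobian is $-v_{tt}$,
with the plane map $\xi\mapsto\xi/\sqrt{1+|\xi|^2}$, whose Jacobian is
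$(1+|\xi|^2)^{-2}$. Thus
\begin{equation}\label{pde}
v_{ss}=-\frac{v_{tt}}{(1+s^2+v_t^2)^2}.
\end{equation}

\vspace{3mm}

Our second claim is that $v_{tt}\equiv0$.

Shrink the half-strip so that $v=\sum a_\beta(s)t^\beta$ as in Proposition 2.
Since $v_t$ is bounded, $a_\beta\equiv0$ for $\beta>1$. If the claim is false,
there is a largest exponent $\alpha\notin\{0,1\}$ with $a_\alpha\not\equiv0$,
and $\alpha<1$. For fixed $s$ and $t\to\infty$, we have $v_t\to a_1$, and
(\ref{pde}) reads
$$
\sum_\beta a_\beta''\,t^\beta
=\alpha(1-\alpha)\,\frac{a_\alpha}{Q^2}\,t^{\alpha-2}+o(t^{\alpha-2}),
\qquad Q=1+s^2+a_1^2 .
$$
The coefficients of $t$, $t^\alpha$ and $t^{\alpha-2}$ give
$$
a_1''=0,\qquad a_\alpha''=0,\qquad
a_{\alpha-2}''=\alpha(1-\alpha)\,\frac{a_\alpha}{Q^2}.
$$
So $a_1$ and $a_\alpha$ are polynomials of degree at most one, $Q$ is a
quadratic polynomial without real roots, and the semi-algebraic function
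$$
w=\frac{a_\alpha a_{\alpha-2}'-a_\alpha'a_{\alpha-2}}{\alpha(1-\alpha)}
\qquad\mbox{satisfies}\qquad w'=\frac{a_\alpha^2}{Q^2}.
$$
The rational function $a_\alpha^2/Q^2$ is $O(|s|^{-2})$ at infinity, and its
integral $\lambda$ over the real line is positive. By the residue theorem,
analytic continuation of $w$ once around the root of $Q$ in the upper
half-plane changes $w$ into $w+\lambda$. But by (b), $P(s,w(s))=0$ for some
polynomial $P\neq0$, and this identity persists under continuation. Hence
$P(s,w(s)+k\lambda)=0$ for all integers $k$ and all $s\in I$, which forces
$P=0$. This contradiction proves the claim.

\vspace{3mm}

By (\ref{pde}), also $v_{ss}\equiv0$. So $v=a+bs+ct+d\,st$ with constants
$a,b,c,d$, and (\ref{YN}) becomes
$$
Y=(a+ct,\ b+dt,\ t).
$$
Thus $Y$ moves on a straight line $L$. As $N$ is a unit vector perpendicular
to $Y_t$, the point $X=Y+N$ lies on the circular cylinder $C$ with axis $L$
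and radius $1$.

We finish, as in \cite{BC}, by analyticity. The polynomial
$\operatorname{dist}(x,L)^2-1$ vanishes on an open subset of the connected
analytic surface $M$, hence on all of $M$. So $M$ is an open and closed subset
of $C$, that is, $M=C$. The Theorem is proved.

\vspace{3mm}

\noindent{\bf Remark:} The obstruction is easiest to see when $a_1=0$ and
$a_\alpha=1$. Then $a_{\alpha-2}$ differs from
$\frac12\alpha(1-\alpha)\,s\arctan s$ by an affine function of $s$.

\section{Final Remarks}

{\bf Semi-algebraic surfaces.} The polynomial $p$ served only to show that $M$
is analytic, semi-algebraic, closed in $\R^3$ and oriented by a semi-algebraic
normal field. The proof therefore applies unchanged to any connected embedded
surface with these properties. It does not give the globally subanalytic
theorem of \cite{BBCF}, because the arctangent is a globally subanalytic
function.

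\vspace{3mm}

\noindent{\bf Hypersurfaces in $\R^{n+1}$, $n\ge3$.} Barbosa and do Carmo
asked whether spheres and round cylinders are the only examples in higher
dimensions as well. Partial answers are given in \cite{PT} and \cite{BFH}. The
identity $\det(\mathrm{Id}-A)=\det A$ behind (\ref{pde}) is particular to
surfaces, and our argument does not answer that question.

\begin{thebibliography}{99}

\bibitem{AR} H. Alencar and H. Rosenberg, {\em Only constant mean curvature
surfaces in $E(\kappa,\tau)$, $\tau\neq0$, have a holomorphic original
Abresch--Rosenberg differential}, arXiv:2610.41197.

\bibitem{Al} A. D. Alexandrov, {\em Uniqueness theorems for surfaces in the
large V}, Vestnik Leningrad Univ. {\bf 13} (1958), 5--8.

\bibitem{BBCF} J. L. Barbosa, L. Birbrair, M. do Carmo and A. Fernandes, {\em
Globally subanalytic CMC surfaces in $\R^3$}, Electron. Res. Announc. Math.
Sci. {\bf 21} (2014), 186--192.

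\bibitem{BC} J. L. M. Barbosa and M. P. do Carmo, {\em On regular algebraic
surfaces of $\R^3$ with constant mean curvature}, J. Differential Geom.
{\bf 102} (2016), 173--178.

\bibitem{BFH} A. P. Barreto, F. Fontenele and L. Hartmann, {\em On regular
algebraic hypersurfaces with non-zero constant mean curvature in Euclidean
spaces}, arXiv:2104.03700.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, {\em Real Algebraic
Geometry}, Springer, 1998.

\bibitem{Dr} L. van den Dries, {\em Tame Topology and O-minimal Structures},
London Math. Soc. Lecture Note Ser. 248, Cambridge Univ. Press, 1998.

\bibitem{He} E. Heinz, {\em \"Uber Fl\"achen mit eineindeutiger Projektion auf
eine Ebene, deren Kr\"ummungen durch Ungleichungen eingeschr\"ankt sind},
Math. Ann. {\bf 129} (1955), 451--454.

\bibitem{Hu} A. Huber, {\em On subharmonic functions and differential geometry
in the large}, Comment. Math. Helv. {\bf 32} (1957), 13--72.

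\bibitem{KKS} N. Korevaar, R. Kusner and B. Solomon, {\em The structure of
complete embedded surfaces with constant mean curvature}, J. Differential
Geom. {\bf 30} (1989), 465--503.

\bibitem{Me} W. H. Meeks III, {\em The topology and geometry of embedded
surfaces of constant mean curvature}, J. Differential Geom. {\bf 27} (1988),
539--552.

\bibitem{Pa} W. Paw{\l}ucki, {\em Le th\'eor\`eme de Puiseux pour une
application sous-analytique}, Bull. Polish Acad. Sci. Math. {\bf 32} (1984),
555--560.

\bibitem{Pe} O. Perdomo, {\em Algebraic constant mean curvature surfaces in
Euclidean space}, Houston J. Math. {\bf 39} (2013), 127--136.

\bibitem{PT} O. Perdomo and V. G. Tkachev, {\em Algebraic CMC hypersurfaces of
order 3 in Euclidean spaces}, J. Geom. {\bf 110} (2019); arXiv:1706.05093.

\bibitem{Sa} J. E. Sampaio, {\em Globally subanalytic CMC surfaces in $\R^3$
with singularities}, Proc. Roy. Soc. Edinburgh Sect. A {\bf 151} (2021),
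407--424.

\bibitem{Sc} F. Schulz, {\em Regularity Theory for Quasilinear Elliptic
Systems and Monge--Amp\`ere Equations in Two Dimensions}, Lecture Notes in
Math. 1445, Springer, 1990.

\end{thebibliography}

\end{document}
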